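\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\by}{\mathbf y}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
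\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Stability of contractive projections]{A trilinear estimate and the stability of contractive projections on $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $p\ne2$. We prove that every projection of norm at most $1+\e$ on a real or complex space $L^p(\mu)$ lies within $C\e^c$, in the operator norm, of a contractive projection. Its range is therefore almost isometric to an $L^p$-space. The constants $C,c>0$ depend only on $p$, and the rank of the projection may be infinite. The proof starts from a dimension-free trilinear estimate, obtained by running a heat flow through power functions of several variables. We give applications to (i) $\mathcal L_{p,\lambda}$-spaces with $\lambda$ close to one, (ii) almost idempotent contractions and (iii) semigroups with a gap in the spectrum.
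\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space and let $\K$ be the real or the complex field. We write $L^p=L^p(\Omega,\mu;\K)$. A \emph{projection} is a bounded linear operator $P$ with $P^2=P$. It is \emph{contractive} if $\|P\|\leq1$.

\subsection{Contractive projections}
Take $h\in L^p$ and a $\sigma$-algebra $\cB$ of measurable sets. The \emph{weighted conditional expectation}
\begin{equation}\label{eq:wce}
Ef=h\,\EE^{|h|^p\mu}\big(f/h\,\big|\,\cB\big)
\end{equation}
is a contractive projection on $L^p$, and its range is isometric to $L^p(\Omega,\cB,|h|^p\mu)$. For $1<p<\infty$, $p\ne2$, there are no other contractive projections. This is a theorem of And\^o \cite{Ando}, extended to general measures by Tzafriri \cite{Tz} and Bernau--Lacey \cite{BL}. The ranges of arbitrary projections are much more varied: Bourgain, Rosenthal and Schechtman \cite{BRS} found uncountably many mutually non-isomorphic ones in $L^p(0,1)$.

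\subsection{The stability problem}
Is the range of a projection of norm close to one still close to an $L^p$-space?

The converse implication is classical. By results of Dor \cite{Dor}, Schechtman \cite{Sch} and Alspach \cite{Als}, a subspace of $L^p$ that is almost isometric to an $L^p$-space is the range of a projection of norm close to one. In the direction asked here, Zippin \cite{Zip} proved in 1981 that the range of a projection of small norm on $\ell_1^n$ is close to $\ell_1^k$, uniformly in $n$ and $k$. A related dimension-free theorem, for almost idempotent completely positive maps on matrix algebras, is due to Kitaev \cite{Kit}.

For $1<p<\infty$, $p\ne2$, And\^o's theorem and a compactness argument answer the question for each fixed finite rank, but the admissible norm then depends on the rank. As far as we know, the problem has remained open both for large finite rank and for infinite rank. One obstacle is that a bounded operator on $L^p$, unlike one on $L^1$, need not be dominated by a positive operator.

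\subsection{The stability theorem}
Our main result gives an affirmative answer. It approximates the projection itself, and not only its range.

\begin{theorem}\label{t:main}
Let $1<p<\infty$, $p\ne2$. There are $C,c>0$, depending only on $p$, with the following property. If $0<\e\leq1$ and $P$ is a projection on $L^p$ with $\|P\|\leq1+\e$, then there is a weighted conditional expectation $E$ such that
\[
\|P-E\|\leq C\e^c .
\]
In particular, if $\e$ is small enough in terms of $p$, the Banach--Mazur distance from $\Ran P$ to some $L^p$-space is at most $1+C\e^c$.
\end{theorem}

The second assertion follows from the first, because $V=I+(E-P)(2P-I)$ is close to the identity and satisfies $VP=EV$.

\begin{remark}
We do not determine the best exponent $c$, but the rate cannot be better than a power. For $0<t\leq 1$, the projection $Px=(x_1,x_2,t(x_1+x_2))$ on $\ell_p^3$ has norm $1+O(t^p)$. If $E$ is as in \eqref{eq:wce}, then $Ee_1,Ee_2$ are linearly dependent or disjointly supported, so $\|P-E\|\geq t$. Together with duality, this gives $c\leq1/\max\{p,p'\}$, where $p'=p/(p-1)$.
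\end{remark}

\subsection{Trilinear estimate}
All spaces $\K^N$ carry the Euclidean norm. Define $\tau:\K^N\to\K^{N^3}$ by $\tau(0)=0$ and
\[
\tau_{ijk}(u)=\frac{u_i\,\overline{u_j}\,u_k}{|u|^2}.
\]
The following inequality says that, for $p>2$, the functions almost annihilated by the generator of an almost contractive semigroup are almost closed under this ternary product.

\begin{theorem}\label{t:tri}
Let $2<p<\infty$ and $0\leq\e\leq1$. Let $L$ be an operator on $L^p$ such that
\begin{equation}\label{eq:diss}
\|L\|\leq3\qquad\text{and}\qquad\|e^{-tL}\|\leq e^{\e t}\quad\text{for all }t>0.
\end{equation}
Then for every $N$ and every $F\in L^p(\Omega;\K^N)$ with $\|F\|_p\leq1$,
\[
\|L\tau(F)\|_p\leq C\big(\e+\|LF\|_p\big)^c .
\]
Here $L$ acts on each coordinate, and $C,c>0$ depend only on $p$.
\end{theorem}

\subsection{Related methods}
A related scheme appears in the paper of Carbonaro, Dragi\v cevi\'c, Kova\v c and \v Skreb \cite{CDKS} on divergence-form operators with complex coefficients. Following \cite{CD}, they express $L^p$-contractivity as a generalized convexity of power functions. They combine power functions into a Bellman function of several variables, extract a dimension-free trilinear estimate from its monotonicity along the heat flow, and deduce a Leibniz rule. Positivity and kernel bounds play no part in this.

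We present Theorem~\ref{t:tri} in the language of that scheme, for an abstract generator, and we apply it to $L=I-P$. We do not use the theorems of \cite{CDKS}. Our Bellman function is simpler than theirs, since one semigroup acts on all the variables. On the other hand, we need constants that do not depend on the number of variables. In the exact case $\e=0$, obtaining algebraic structure by differentiating the duality map goes back to \cite{Ando,Tz,BL}.

Three further ideas are borrowed. The random signs in Lemma~\ref{l:self} are the self-correction device of Blum, Luby and Rubinfeld \cite{BLR}. Alternating an enlargement step with an error reduction step is the strategy of \cite{Kit}. The pruning in Proposition~\ref{p:stable} is the usual way of passing from large average degree to large minimal degree in a graph.

\subsection{Applications}
In this subsection $1<p<\infty$ and $p\neq2$.

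\subsubsection{$\mathcal L_p$-spaces}
A Banach space is an \emph{$\mathcal L_{p,\lambda}$-space} \cite{LP} if each of its finite-dimensional subspaces lies in one that is $\lambda$-isomorphic to some $\ell_p^n$.

\begin{corollary}
There is $\lambda_p>1$ such that every separable $\mathcal L_{p,\lambda}$-space $Z$ with $1<\lambda\leq\lambda_p$ is $(1+C(\lambda-1)^c)$-isomorphic to an $L^p$-space. If $Z$ is infinite-dimensional, it is thus isomorphic to $\ell_p$ or to $L^p(0,1)$.
\end{corollary}

\begin{proof}
Choose increasing subspaces $Z_n$ with dense union, each $\lambda$-isomorphic to some $\ell_p^k$. Ultraproducts of $L^p$-spaces are $L^p$-spaces \cite{Hei}, so the ultraproduct of the $Z_n$ is $\lambda$-isomorphic to an $L^p$-space. It contains $Z$ isometrically. Hence $Z$ is reflexive, and the weak limit along the ultrafilter is a contractive projection onto $Z$. Thus $Z$ is $\lambda$-isomorphic to the range of a projection of norm at most $\lambda$ on an $L^p$-space. Restrict to the $\sigma$-finite support of this range and apply Theorem~\ref{t:main}.
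\end{proof}

\subsubsection{Almost idempotent contractions}
If $\|T\|\leq3$ and $\|T^2-T\|\leq1/8$, the binomial series defines a projection
\begin{equation}\label{eq:Riesz}
\Pi(T)=\tfrac12I+\big(T-\tfrac12I\big)\big(I+4(T^2-T)\big)^{-1/2}
\end{equation}
with $\|\Pi(T)-T\|\leq C\|T^2-T\|$. Applying Theorem~\ref{t:main} to $\Pi(T)$ gives the following.

\begin{corollary}\label{c:idem}
For every contraction $T$ on $L^p$ with $\|T^2-T\|\leq\e$, where $0<\e\leq 1$, there is a weighted conditional expectation $E$ with $\|T-E\|\leq C\e^c$.
\end{corollary}

\subsubsection{Semigroups with a spectral gap}

\begin{corollary}
Let $H\geq0$ be self-adjoint on $L^2$, and let $(e^{-tH})_{t>0}$ be contractive on $L^1$ and $L^\infty$. Suppose that the spectrum of $H$ does not meet $(\lambda,M\lambda)$, where $\lambda>0$ and $M$ is large enough in terms of $p$. Then the spectral projection $\one_{[0,\lambda]}(H)$ is, as an operator on $L^p$, within $CM^{-c}$ of a weighted conditional expectation.
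\end{corollary}

In particular, if this projection has rank $k$, its range is close to the span of $k$ disjointly supported functions, with an error independent of $k$.

\begin{proof}
Put $T=\exp(-H/(\lambda\sqrt M))$. The norm of $T^2-T$ is at most $M^{-1/2}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$. By interpolation it is at most $CM^{-c}$ on $L^p$. By the spectral theorem $\Pi(T)=\one_{[0,\lambda]}(H)$. Now apply Corollary~\ref{c:idem}.
\end{proof}

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:not} fixes our conventions.
\item Section~\ref{s:Bell} contains the heat flow argument and the proof of Theorem~\ref{t:tri}.
\item Section~\ref{s:cut} shows how to cut functions that are almost fixed by $P$.
\item Section~\ref{s:proof} is devoted to the proof of Theorem~\ref{t:main}.
\end{itemize}

\section{Notation and preliminaries}\label{s:not}

We put $\sk fg=\int f\bar g\,d\mu$ and take adjoints with respect to this pairing. The adjoint of \eqref{eq:wce} is the weighted conditional expectation on $L^{p'}$ given by $|h|^{p-2}h$ and $\cB$. It therefore suffices to prove Theorem~\ref{t:main} for $p>2$, and \emph{we assume $p>2$ from now on}.

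We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $p$. An operator of norm $\lesssim b$ is denoted by $O(b)$. The symbol $\omega(t)$ stands for an expression
\[
\omega(t)=Ct^c,\qquad C\geq1,\quad 0<c\leq1,
\]
in which $C,c$ depend only on $p$ and may change from one occurrence to the next. Such functions are increasing and concave. On bounded intervals, their sums and compositions are dominated by functions of the same kind. We often use the following observation. If $a,b>0$ depend only on $p$ and $0<t\lesssim1$, then
\begin{equation}\label{eq:opt}
s^{-a}\omega(t)+s^b\leq\omega(t)\qquad\text{for a suitable }s\in(0,1].
\end{equation}
Norms without a subscript are $L^p$ norms or operator norms. A quotient with vanishing denominator is understood to be $0$. Sets and pointwise relations are taken modulo null sets.

An operator on $L^r(\Omega)$ extends with the same norm to $L^r(\Omega\times\Omega')$, by Fubini's theorem. By the Marcinkiewicz--Zygmund theorem it also extends with the same norm to $L^r(\Omega;\K^N)$, and hence to the complexification if $\K=\R$. We keep the same symbol for these extensions.

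For $r\in\{p,p'\}$ let $J_rF=|F|^{r-2}F$. The maps $J_p$ and $J_{p'}$ are mutually inverse, and $\|J_rF\|_{r'}=\|F\|_r^{r-1}$. Uniformly in $N$,
\begin{equation}\label{eq:J}
\|J_rF-J_rG\|_{r'}\lesssim\|F-G\|_r^{\min\{1,r-1\}}\qquad\text{if }\|F\|_r,\|G\|_r\lesssim1 .
\end{equation}

\section{The Bellman function}\label{s:Bell}

\subsection{The heat flow}
We begin with the flow of a power function on $\K^N$.

\begin{lemma}\label{l:flow}
Let $r\in\{p,p'\}$ and $0\leq\e\leq1$, and let $L$ satisfy \eqref{eq:diss} on $L^r$. If $F\in L^r(\Omega;\K^N)$ and $\|F\|_r\lesssim1$, then
\[
\|L^*J_rF\|_{r'}\leq\omega\big(\e+\|LF\|_r\big).
\]
\end{lemma}

\begin{proof}
For every $G\in L^r(\Omega;\K^N)$ the function
\[
\mathcal E(t)=e^{-r\e t}\int_\Omega|e^{-tL}G|^r\,d\mu
\]
is nonincreasing. Therefore
\[
0\leq-\mathcal E'(0)/r=\e\|G\|_r^r+\Re\sk{LG}{J_rG}.
\]
Take $G=F-sW$ with $\|W\|_r=1$ and $0<s\leq1$. This gives $s\Re\sk{LW}{J_rG}\lesssim\e+\|LF\|_r$. By \eqref{eq:J},
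\[
\Re\sk{LW}{J_rF}\lesssim s^{-1}\big(\e+\|LF\|_r\big)+s^{\min\{1,r-1\}}.
\]
Optimize in $s$ and take the supremum over $W$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tri}}
For $0<s\leq1$ we use the Bellman function
\[
\mathfrak X_s(u,v)=\big(|u|^2+s|v|^2\big)^{p/2},\qquad (u,v)\in\K^N\times\K .
\]
Let $g_1,\dots,g_N$ be independent standard $\K$-valued Gaussian variables on a probability space $\Omega'$. We work on $\Omega\times\Omega'$ and put $a=\sum_ig_iF_i$ and $\alpha=\e+\|LF\|$. Gaussian moment bounds give
\[
\|a\|\lesssim1,\qquad\|La\|\lesssim\alpha,\qquad\big\||a|^4/|F|^3\big\|\lesssim1.
\]

The flow of $\mathfrak X_s$ started at $(F,a)$ is the flow of Lemma~\ref{l:flow} started at $(F,\sqrt s\,a)$. The first $N$ coordinates of $J_p(F,\sqrt s\,a)$ form the vector
\[
W=p^{-1}\nabla_u\mathfrak X_s(F,a)=\big(|F|^2+s|a|^2\big)^{(p-2)/2}F.
\]
Hence $\|W\|_{p'}\lesssim1$ and $\|L^*W\|_{p'}\leq\omega(\alpha)$. Since $L^*$ satisfies \eqref{eq:diss} on $L^{p'}$, a second application of the lemma gives $\|LJ_{p'}W\|\leq\omega(\alpha)$. Now
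\[
J_{p'}W=\Big(1+s\frac{|a|^2}{|F|^2}\Big)^{\beta}F,\qquad\text{where }\beta=\frac{p-2}{2(p-1)}\in\Big(0,\frac12\Big).
\]
It is here that we need $p\ne2$. Since $|(1+x)^\beta-1-\beta x|\leq x^2$ for $x\geq0$, we get
\[
\Big\|L\Big(\frac{|a|^2}{|F|^2}F\Big)\Big\|\lesssim s^{-1}\omega(\alpha)+s.
\]
Optimizing in $s$, we see that the left-hand side is at most $\omega(\alpha)$.

It remains to remove the Gaussian variables. The $k$-th coordinate of the function under the norm is $\sum_{i,j}g_i\bar g_jM_{ij}$, where $M_{ij}=L\tau_{ijk}(F)$. If $\K=\mathbb C$, the second moment of this sum over $\Omega'$ equals $|\operatorname{tr}M|^2+\sum|M_{ij}|^2$. If $\K=\R$, then $M$ is symmetric and the second moment equals $|\operatorname{tr}M|^2+2\sum|M_{ij}|^2$. In both cases, at almost every point of $\Omega$,
\[
|L\tau(F)|\leq\Big\|L\Big(\frac{|a|^2}{|F|^2}F\Big)\Big\|_{L^2(\Omega';\K^N)}\leq\Big\|L\Big(\frac{|a|^2}{|F|^2}F\Big)\Big\|_{L^p(\Omega';\K^N)}.
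\]
Integration over $\Omega$ finishes the proof. \qed

\section{Almost invariant functions}\label{s:cut}

For the rest of the paper $P$ is as in Theorem~\ref{t:main}, and
\[
Q=I-P,\qquad X=\Ran P .
\]
We may assume that $\e$ is small in terms of $p$, for otherwise $E=0$ satisfies the theorem. Since $e^{-tQ}=e^{-t}e^{tP}$, both $Q$ and $Q^*$ satisfy \eqref{eq:diss}.

Differentiation shows that $\tau$ is Lipschitz with constant $5$, for every $N$. Applying Theorem~\ref{t:tri} to a multiple of $PF$, we obtain
\begin{equation}\label{eq:tau}
\|Q\tau(F)\|\leq\omega(\e)\|F\|+15\|QF\|\qquad\text{for all }F\in L^p(\Omega;\K^N).
\end{equation}

\begin{lemma}\label{l:side}
If $E$ is a contractive projection on $L^p$, then $\Ran E^*=J_p(\Ran E)$ and $\|EQ\|\leq\omega(\e+\|QE\|)$.
\end{lemma}

\begin{proof}
For the identity, apply Lemma~\ref{l:flow} with $\e=0$ to $I-E$ and to $I-E^*$. It follows that $\|Q^*E^*\|$ is at most the supremum of $\|Q^*J_py\|_{p'}$ over the unit ball of $\Ran E$. Now apply Lemma~\ref{l:flow} to $Q$.
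\end{proof}

\subsection{Multipliers}
Let $f$ be a scalar function with $\|f\|\leq1$, and let $\alpha\geq\e$. We call $m\in L^\infty$ an \emph{$\alpha$-multiplier for $f$} if
\[
|m|\leq2,\qquad\|Qf\|\leq\alpha,\qquad\|Q(mf)\|\leq\alpha .
\]

\begin{lemma}\label{l:mult}
Let $m$ be an $\alpha$-multiplier for $f$.
\begin{enumerate}[\rm(i)]
\item The functions $\Re m$ and $\Im m$ are $\omega(\alpha)$-multipliers for $f$.
\item If $m$ is real, then $\displaystyle\int_{-2}^2\big\|Q(\one_{\{m>t\}}f)\big\|\,dt\leq\omega(\alpha)$.
\end{enumerate}
Let $m_1,\dots,m_l$, where $l\leq4$, be real $\alpha$-multipliers for $f$.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item For $0<\gamma\leq1$ there is a partition of $\Omega$ into $\lesssim\gamma^{-4}$ sets $S$ such that each $m_j$ oscillates by at most $\gamma$ on each $S$, and $\|Q(\one_Sf)\|\leq\gamma^{-1}\omega(\alpha)$.
\item If $\psi:\R^l\to[-1,1]$ is Lipschitz with constant $\Lambda\geq1$, then $\|Q(\psi(m_1,\dots,m_l)f)\|\leq\Lambda\,\omega(\alpha)$.
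\end{enumerate}
\end{lemma}

\begin{proof}
All the bounds are trivial for $\alpha>1$, so assume $\alpha\leq1$.

(i) For $0<s\leq1$ we have $s^{-1}\tau_{121}(f,smf)=\bar mf/(1+s^2|m|^2)$. By \eqref{eq:tau}, $\|Q(\bar mf)\|\lesssim s^{-1}\omega(\alpha)+s^2$. Now use \eqref{eq:opt}.

(ii) Put $\varphi_0=(m-t)/4\in[-1,1]$ and $\varphi_{k+1}=2\varphi_k/(1+\varphi_k^2)$. Then $\varphi_{k+1}f=2\tau_{211}(f,\varphi_kf)$. By \eqref{eq:tau} and induction, $\|Q(\varphi_kf)\|\leq C^k\omega(\alpha)$, with $C$ and $\omega$ independent of $k$ and $t$.

On the other hand, $\varphi_k=\tanh(2^k\operatorname{artanh}\varphi_0)$. Writing $\sigma_t=2\cdot\one_{\{m>t\}}-1$, we therefore have $|\varphi_k-\sigma_t|\leq2\exp(-2^k|m-t|/4)$. Hence $\int_{-2}^2|\varphi_k-\sigma_t|^p\,dt\lesssim2^{-k}$ pointwise, and
\[
\int_{-2}^2\|Q(\sigma_tf)\|\,dt\lesssim C^k\omega(\alpha)+2^{-k/p}.
\]
Optimize in $k$.

(iii) Divide $[-2,2]$ into equal intervals of length between $\gamma/4$ and $\gamma/2$. By (ii), for each $j$ each interval contains a level $t$ with $\|Q(\one_{\{m_j>t\}}f)\|\leq\gamma^{-1}\omega(\alpha)$. Take the partition generated by these level sets. Each $\one_S$ is a product of at most eight factors $(1\pm\sigma)/2$, where $\sigma=2\cdot\one_{\{m_j>t\}}-1$ for one of the chosen levels. For any $\pm1$-valued functions $\sigma,\sigma'$ we have $\sigma\sigma'f=3\tau_{213}(f,\sigma f,\sigma'f)$. So a bounded number of applications of \eqref{eq:tau} proves the estimate.

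(iv) Approximate $\psi(m_1,\dots,m_l)$ by a constant on each set $S$ from (iii). The norm in question is then $\lesssim\gamma^{-5}\omega(\alpha)+\Lambda\gamma$. Now use \eqref{eq:opt}.
\end{proof}

Any two almost invariant functions are bounded multiples of a third one.

\begin{lemma}\label{l:common}
Let $\|y\|+\|z\|\leq1$ and $\|Qy\|+\|Qz\|\leq\omega(\e)$. Then there is $f$ with $|f|\leq|y|+|z|$ such that $y=af$ and $z=bf$, where $a,b$ are $\omega(\e)$-multipliers for $f$.
\end{lemma}

\begin{proof}
Let $m=|y|^2/(|y|^2+|z|^2)$. Since $my=\tau_{111}(y,z)$ and $mz=\tau_{112}(y,z)$, it is an $\omega(\e)$-multiplier for both $y$ and $z$. By Lemma~\ref{l:mult}(ii) there is $t\in(1/3,2/3)$ such that
\[
f=\one_{\{m>t\}}y+\one_{\{m\leq t\}}z
\]
satisfies $\|Qf\|\leq\omega(\e)$. The restriction on $t$ gives $|y|,|z|\leq2|f|$.
\end{proof}

\subsection{Error reduction}
A vector-valued function is \emph{disjoint} if its coordinates have pairwise disjoint supports. The next lemma is where the dimension-free nature of Theorem~\ref{t:tri} is needed.

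\begin{lemma}\label{l:round}
There is a number $\delta_0=\omega(\e)$ with the following property. For every $N$ and every disjoint $W\in L^p(\Omega;\K^N)$ with $\|W\|\leq1$, there is a disjoint $G\in L^p(\Omega;\K^N)$ such that
\[
\|QG_i\|\leq\delta_0\|G_i\|\quad\text{for all }i,\qquad\text{and}\qquad\|G-W\|\lesssim\|QW\|+\delta_0 .
\]
\end{lemma}

\begin{proof}
Put $F=PW$. On $\Omega\times\{1,\dots,N\}$ consider the scalar functions $f(x,i)=F_i(x)/2$ and $m(x,i)=|F_i(x)|^2/|F(x)|^2$. Then $Qf=0$ and $(mf)(\cdot,i)=\tau_{iii}(F)/2$. As $p>2$, the $\ell_p$ norm is dominated by the Euclidean norm. So $\|f\|\leq1$ and, by \eqref{eq:tau}, $m$ is an $\omega(\e)$-multiplier for $f$.

By Lemma~\ref{l:mult}(ii) on the product space, there is $t\in(1/2,2/3)$ such that the functions $H_i=F_i\one_{\{|F_i|^2>t|F|^2\}}$ satisfy
\begin{equation}\label{eq:H}
\Big(\sum_i\|QH_i\|^p\Big)^{1/p}\leq\omega(\e)=:\delta_0^2 .
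\end{equation}
Since $t>1/2$, the function $H$ is disjoint.

At a point where $|F-W|<|W|/10$, the index $i$ with $W_i\ne0$ satisfies $|F_i|^2>t|F|^2$, and so $|H-W|\leq|F-W|$. At all other points $|H-W|\leq|F|+|W|\leq21|F-W|$. Thus $\|H-W\|\lesssim\|QW\|$.

Finally, let $G_i=H_i$ if $\|QH_i\|\leq\delta_0\|H_i\|$, and $G_i=0$ otherwise. By \eqref{eq:H}, $\|G-H\|\leq\delta_0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\setcounter{subsection}{-1}
\subsection{Scheme of the proof}
We reach $E$ through three approximations. First we approximate $P$, on average over any finite family of vectors, by a contractive projection of finite rank. Next we average these projections and obtain a positive operator $\Phi$ on $L^\infty$ that describes $P$ in the operator norm. Finally we use $\Phi$ to select a $\sigma$-algebra whose bounded functions almost commute with $P$.

The first and the third step involve arbitrarily many operations, each of which creates an error. In both cases a quadratic inequality prevents these errors from accumulating.

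\subsection{First approximation}
Fix $\delta_0$ as in Lemma~\ref{l:round}. A \emph{system} is a finite, possibly empty, family $\by=(y_i)_{i\geq1}$ of disjointly supported unit vectors in $L^p$ such that $\|Qy_i\|\leq\delta_0$ for all $i$. Its \emph{cells} are the sets $A_i=\{y_i\ne0\}$ and $A_0=\Omega\setminus\bigcup_{i\geq1}A_i$. The operator
\[
E_\by f=\sum_i\sk f{J_py_i}\,y_i
\]
is a contractive projection onto the span of $\by$.

\begin{lemma}\label{l:self}
For every system $\by$ we have $\|QE_\by\|+\|E_\by Q\|\leq\omega(\e)$.
\end{lemma}

\begin{proof}
Let $y=\sum c_iy_i$ have norm one, so that $\sum|c_i|^p=1$. Let $u$ take independent uniformly distributed values $\pm1$ on the cells, and write $\Av$ for the expectation. Since $p'<2$, we have $\Av|\sum\pm x_i|^{p'}\leq\sum|x_i|^{p'}$ for scalars $x_i$. Together with Lemma~\ref{l:flow}, this gives
\[
\Av\|Q^*J_p(uy)\|_{p'}^{p'}\leq\sum_i|c_i|^p\,\|Q^*J_py_i\|_{p'}^{p'}\leq\omega(\e).
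\]
By Lemma~\ref{l:flow} for $Q^*$ and concavity, $\Av\|Q(uy)\|\leq\omega(\e)$.

If $v$ is an independent copy of $u$, then $uv$ has the same distribution as $u$. Hence we can choose $u,v$ so that $\|Q(uy,vy,uvy)\|\leq\omega(\e)$. But
\[
y=3\tau_{123}(uy,vy,uvy),
\]
so \eqref{eq:tau} gives $\|Qy\|\leq\omega(\e)$. This bounds $QE_\by$, and Lemma~\ref{l:side} then bounds $E_\by Q$.
\end{proof}

For a tuple $\bff=(f_1,\dots,f_n)$ of elements of $L^p$ put $\tn\bff=(\sum_k\|f_k\|^p)^{1/p}$. Let $\cC_n$ be the set of $n$-tuples whose entries all lie in the span of one and the same system. It is closed under multiplication by scalars. We now show that it is almost closed under addition. Distances between tuples refer to $\tn\cdot$.

\begin{lemma}\label{l:join}
If $\bg,\bh\in\cC_n$, then $\dist(\bg+\bh,\cC_n)\leq\omega(\e)\big(\tn\bg+\tn\bh\big)$, uniformly in $n$.
\end{lemma}

\begin{proof}
Assume that $\tn\bg+\tn\bh=1$. Write $g_k=\sum_ic_{ki}y_i$ for a system with cells $A_i$, and set $y=\sum_i(\sum_k|c_{ki}|^p)^{1/p}y_i$. Then $\|y\|=\tn\bg$ and $g_k=\xi_ky$, where the functions $\xi_k$ are constant on each $A_i$ and $\sum_k|\xi_k|^p\leq1$. In the same way write $h_k=\zeta_kz$, using a system with cells $B_j$. By Lemmas~\ref{l:self} and~\ref{l:common}, $y=af$ and $z=bf$, where $a,b$ are $\omega(\e)$-multipliers for $f$.

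Let $0<\gamma\leq1$. Apply Lemma~\ref{l:mult}(i) and (iii) to the real and imaginary parts of $a$ and $b$. For each set $S$ of the resulting partition let $a_S$ be a value of $a$ on $S$, replaced by $0$ if its modulus is less than $3\gamma$. Then, on $S$,
\begin{equation}\label{eq:aS}
|a-a_S|\leq5\gamma,\qquad\text{and}\qquad\Re\big(a\bar a_S/|a_S|\big)\geq\gamma\ \text{ if }a_S\ne0 .
\end{equation}
Define $b_S$ in the same way. Subdivide $S$ by the cells $A_i$ if $a_S\ne0$, and by the cells $B_j$ if $b_S\neq0$. Denote the resulting sets by $K$, and consider the disjoint function $W=(\one_Kf)_K$.

Let us estimate $\|QW\|$. Fix $S$ with $a_S\ne0$ and $b_S\ne0$. In the other cases one omits $u$, or $v$, or both, from the following argument. Let $u$ and $v$ take independent random signs on the cells $A_i$ and $B_j$, respectively. Since $uaf=uy$ and $vbf=vz$, Lemmas~\ref{l:self} and~\ref{l:mult}(i) show that
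\[
m_1=\Re\big(ua\bar a_S/|a_S|\big)\qquad\text{and}\qquad m_2=\Re\big(vb\bar b_S/|b_S|\big)
\]
are $\omega(\e)$-multipliers for $f$. Also, $\one_S$ is a $\gamma^{-1}\omega(\e)$-multiplier for $f$. With $\theta(x)=\max\{-1,\min\{x,1\}\}$, we get from \eqref{eq:aS} that
\[
uv\one_S=\theta(\one_S)\,\theta(m_1/\gamma)\,\theta(m_2/\gamma).
\]
Lemma~\ref{l:mult}(iv) now gives $\|Q(uv\one_Sf)\|\leq\gamma^{-2}\omega(\e)$ for every choice of signs. By orthogonality,
\[
\sum_{K\subseteq S}|Q(\one_Kf)|^2=\Av|Q(uv\one_Sf)|^2\leq\big(\Av|Q(uv\one_Sf)|^p\big)^{2/p}.
\]
Integrating and summing over $S$, we obtain $\|QW\|\leq\gamma^{-6}\omega(\e)$.

By \eqref{eq:opt} we can fix $\gamma$ so that $\gamma+\|QW\|\leq\omega(\e)$. Lemma~\ref{l:round} then provides a disjoint $G$ with $\|G-W\|\leq\omega(\e)$ whose nonzero coordinates, once normalized, form a system.

On a set $K\subseteq S$ the function $a_S\xi_k+b_S\zeta_k$ equals a constant $\lambda_{kK}$, and $\sum_k|\lambda_{kK}|^p\leq4^p$. By \eqref{eq:aS}, the tuple $(\sum_K\lambda_{kK}W_K)_k$ is within $10\gamma$ of $\bg+\bh$. At each point at most two coordinates of $W-G$ are nonzero, so
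\[
\sum_k\Big|\sum_K\lambda_{kK}(W_K-G_K)\Big|^p\lesssim|W-G|^p .
\]
Therefore the tuple $(\sum_K\lambda_{kK}G_K)_k\in\cC_n$ is within $\omega(\e)$ of $\bg+\bh$.
\end{proof}

\begin{proposition}\label{p:local}
For every finite tuple $\bff$ in $L^p$ there is a system $\by$ such that
\[
\tn{(P-E_\by)\bff}\leq\omega(\e)\tn\bff .
\]
The bound does not depend on the length of the tuple.
\end{proposition}

\begin{proof}
Let $\delta_1=\omega(\e)\leq 1$ dominate the bounds in Lemmas~\ref{l:self} and~\ref{l:join}. Put
\[
\rho_n=\sup\big\{\dist(\bff,\cC_n)\ :\ \bff\in X^n,\ \tn\bff\leq1\big\}\leq1 .
\]
The sequence $(\rho_n)$ is nondecreasing. Also $\rho_1=0$, because a unit vector of $X$ is by itself a system. We claim that
\begin{equation}\label{eq:rho}
\rho_{2n}\leq\rho_n+C\delta_1\qquad\text{and}\qquad\rho_n\leq2\rho_n^2+C\delta_1 .
\end{equation}

For the first inequality, take $\bff=(\bff',\bff'')\in X^{n}\times X^n$ of norm at most one, and approximate the two halves separately by $\bg',\bg''\in\cC_n$. The errors add in $\ell_p$, so we can arrange that $\tn{\bff-(\bg',\bg'')}\leq\rho_n+\delta_1$. Now apply Lemma~\ref{l:join} to $(\bg',0)$ and $(0,\bg'')$.

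For the second inequality, take $\bff\in X^n$ of norm at most one and $\bg\in\cC_n$ with $\tn{\bff-\bg}\leq\rho_n+\delta_1$. The tuple $P(\bff-\bg)=\bff-\bg+Q\bg$ again belongs to $X^n$, and its norm is at most $2(\rho_n+\delta_1)$. So it is within $2\rho_n^2+3\delta_1$ of some $\bh\in\cC_n$. By Lemma~\ref{l:self}, $\tn{Q\bg}\leq3\delta_1$. Apply Lemma~\ref{l:join} to $\bg$ and $\bh$. This proves \eqref{eq:rho}.

Suppose that $\rho_n\leq2C\delta_1$. Since $\e$ is small, the first inequality gives $\rho_{2n}\leq1/4$. The second one, applied to $2n$, then gives $\rho_{2n}\leq2C\delta_1$. By induction and monotonicity, $\rho_n\leq2C\delta_1$ for all $n$.

Given an arbitrary $\bff$, apply this to $P\bff$. We obtain a system $\by$ with $\tn{(I-E_\by)P\bff}\lesssim\delta_1\tn\bff$. It remains to write $P-E_\by=(I-E_\by)P-E_\by Q$ and use Lemma~\ref{l:self}.
\end{proof}

\subsection{Second approximation}
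Let $\Sigma$ be the set of all systems. A \emph{mean} on $\Sigma$ is a positive linear functional $\M$ on $\ell^\infty(\Sigma)$ with $\M1=1$. Below, $\M$ always acts in the variable $\by$.

\begin{lemma}\label{l:mean}
There is a mean on $\Sigma$ such that, for all $f\in L^p$ and $g\in L^{p'}$,
\[
\M\|(P-E_\by)f\|\leq\omega(\e)\|f\|,\qquad\M\|(P-E_\by)^*g\|_{p'}\leq\omega(\e)\|g\|_{p'} .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the bound in Proposition~\ref{p:local}. As $\bff$ runs over all finite tuples, the functions
\[
\by\mapsto\tn{(P-E_\by)\bff}^p-\eta^p\tn\bff^p
\]
form a convex cone in real $\ell^\infty(\Sigma)$. By that proposition, it does not meet the open convex cone of functions with positive infimum. The Hahn--Banach theorem gives a nonzero functional that is nonpositive on the first cone and positive on the second. After normalization it is a mean. The first inequality now follows by taking tuples of length one and using H\"older's inequality.

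For the second inequality, write $(P-E_\by)^*=(I-E_\by^*)P^*-(QE_\by)^*$. The last term is controlled by Lemma~\ref{l:self}. Let $\|g\|_{p'}\leq1$ and $f=J_{p'}P^*g$. Lemma~\ref{l:flow} gives $\|Qf\|\leq\omega(\e)$, and hence $\M\|f-E_\by f\|\leq\omega(\e)$. By Lemma~\ref{l:side},
\[
(I-E_\by^*)P^*g=(I-E_\by^*)(J_pf-J_pE_\by f).
\]
Now use \eqref{eq:J}.
\end{proof}

For a system $\by$ with cells $A_i$, and $m\in L^\infty$, put
\[
\Phi_\by m=\one_{A_0}m+\sum_{i\geq1}\one_{A_i}\int m|y_i|^p\,d\mu .
\]
Define $\Phi m\in L^\infty$ by requiring that $\int(\Phi m)g\,d\mu=\M\int(\Phi_\by m)g\,d\mu$ for all $g\in L^1$. Then $\Phi$ is a positive linear operator on $L^\infty$ and $\Phi1=1$. We shall not need any weak$^*$ continuity of $\Phi$.

We identify bounded functions with multiplication operators. Directly from the definitions,
\[
(\Phi_\by m)E_\by=E_\by(\Phi_\by m)=E_\by mE_\by .
\]
Test these identities on $f\in L^p$ and $g\in L^{p'}$, apply $\M$, and use Lemma~\ref{l:mean} to replace $E_\by f$ by $Pf$ and $E_\by^*g$ by $P^*g$. We obtain a number $\delta=\omega(\e)$ such that
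\begin{equation}\label{eq:Phi}
\|(\Phi m)P-PmP\|\leq\delta,\qquad\|P(\Phi m)-PmP\|\leq\delta\qquad\text{if }|m|\leq1 .
\end{equation}
We fix $\delta$ from now on, and assume that it also dominates the bounds in Lemma~\ref{l:mean}.

Introduce two seminorms on $L^\infty$:
\[
\|m\|_P=\|mP\|+\|Pm\|,\qquad\kappa(m)=\|Pm-mP\|\leq\|m\|_P .
\]
Both are lower semicontinuous under bounded almost everywhere convergence. The first is monotone, in the sense that $|m|\leq|m'|$ implies $\|m\|_P\leq\|m'\|_P$. Note also that $\|PmQ\|+\|QmP\|\lesssim\kappa(m)$. For $|m|\leq1$ and measurable $D$, \eqref{eq:Phi} therefore gives
\begin{equation}\label{eq:facts}
\kappa(\Phi m)\leq2\delta,\qquad\|m-\Phi m\|_P\lesssim\kappa(m)+\delta,\qquad\|\Phi\one_D\|_P\leq2\|\one_D\|_P^2+2\delta .
\end{equation}
For the last inequality we used $P\one_DP=(P\one_D)(\one_DP)$.

\subsection{Third approximation}
Call a measurable set $S$ \emph{stable} if $S=\{\Phi\one_S>1/2\}$. Our $\sigma$-algebra will be generated by stable sets that almost commute with $P$. We first show that there are many of them.

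\begin{lemma}\label{l:stable}
If $\kappa(\one_B)\lesssim\delta$, then there is a stable set $S$ with $\|\one_S-\one_B\|_P\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $D_0=\{|\one_B-\Phi\one_B|>1/8\}$. By \eqref{eq:facts}, $\|\one_{D_0}\|_P\leq C_1\delta$. For a set $D$ put $D'=D_0\cup\{\Phi\one_D>1/4\}$. Consider the family of all sets $D$ such that
\[
D\subseteq D'\qquad\text{and}\qquad\|\one_D\|_P\leq(C_1+9)\delta .
\]
It contains the empty set. It is closed under suprema of chains, since in a $\sigma$-finite space such a supremum is the union of an increasing sequence from the chain. By Zorn's lemma it has a maximal element $D$. By \eqref{eq:facts},
\[
\|\one_{D'}\|_P\leq C_1\delta+8(C_1+9)^2\delta^2+8\delta\leq(C_1+9)\delta,
\]
because $\delta$ is small. Also $D'\subseteq D''$. So $D'$ belongs to the family, and $D'=D$.

Let $S$ be any set that agrees with $B$ outside $D$. Then, outside $D$,
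\[
|\Phi\one_S-\one_B|\leq\Phi\one_D+\tfrac18\leq\tfrac38 .
\]
Hence the increasing map $S\mapsto\{\Phi\one_S>1/2\}$ preserves the complete lattice of sets between $B\setminus D$ and $B\cup D$. By the Knaster--Tarski theorem it has a fixed point there.
\end{proof}

\begin{proposition}\label{p:stable}
There is $C_0$, depending only on $p$, with the following property. Let $f\in X$, $\|f\|=1$ and $\nu=|f|^p\mu$. For every measurable set $U$ there is a stable set $S$ such that
\[
\kappa(\one_S)\leq C_0\delta\qquad\text{and}\qquad\nu(S\triangle U)\lesssim\|Q(\one_Uf)\|+\delta .
\]
\end{proposition}

\begin{proof}
Put $\alpha=\|Q(\one_Uf)\|+\delta$. By \eqref{eq:Phi},
\begin{equation}\label{eq:U}
\int|\Phi\one_U-\one_U|\,d\nu\leq\|(\Phi\one_U-\one_U)f\|\leq\alpha .
\end{equation}

\smallskip\noindent\emph{Step 1: A symmetric minorant of $\Phi$.}
For a system $\by$ let $w_\by=\min\{|f|^p,|E_\by f|^p\}$ and $s_i=\int_{A_i}|E_\by f|^p\,d\mu$. Define a symmetric bilinear form on real $L^\infty$ by
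\[
k(m,m')=\M\sum_{i\geq1}\frac1{s_i}\int_{A_i}m\,w_\by\,d\mu\int_{A_i}m'\,w_\by\,d\mu .
\]
On $A_i$ we have $w_\by\leq|f|^p$ and $w_\by\leq s_i|y_i|^p$. Hence $0\leq k(m,m')\leq\int m\,\Phi m'\,d\nu$ for $m,m'\geq0$. By the Radon--Nikodym theorem, for such $m,m'$ we can write
\[
k(m,m')=\int m\,\Psi m'\,d\nu,\qquad\text{where }0\leq\Psi m'\leq\Phi m'\quad\nu\text{-a.e.}
\]
By symmetry, $\int\Psi m'\,d\nu=k(m',1)\leq\int m'\,d\nu$. Using $r^2/s\geq2r-s$ and $\sum s_i\leq1$, we also get
\[
1-k(1,1)\leq2\,\M\int(|f|^p-w_\by)\,d\mu\lesssim\M\|f-E_\by f\|\leq\delta .
\]
Together with \eqref{eq:U}, this gives
\begin{equation}\label{eq:cut}
\nu(U)-k(\one_U,\one_U)=\int_U(1-\Psi1)\,d\nu+\int_U\Psi\one_{\Omega\setminus U}\,d\nu\lesssim\alpha .
\end{equation}

\smallskip\noindent\emph{Step 2: Pruning.}
Let $U_0=U\cap\{f\ne0\}$, $U_{n+1}=U_n\cap\{\Psi\one_{U_n}\geq1/4\}$ and $A=\bigcap_nU_n$. For $R=U_n\setminus U_{n+1}$ we have
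\[
k(\one_{U_n},\one_{U_n})-k(\one_{U_{n+1}},\one_{U_{n+1}})\leq2k(\one_R,\one_{U_n})\leq\nu(R)/2 .
\]
Sum these inequalities and use $k(\one_{U_n},\one_{U_n})\leq\nu(U_n)$. In the limit we obtain $k(\one_U,\one_U)\leq\nu(U)-\nu(U\setminus A)/2$. By \eqref{eq:cut}, $\nu(U\setminus A)\lesssim\alpha$.

Moreover, $\Psi\one_{U_n}\to\Psi\one_A$ in $L^1(\nu)$. Hence the function $g=\Phi\one_A$ satisfies
\begin{equation}\label{eq:core}
g\geq1/4\qquad\text{on }A .
\end{equation}
Let $B=\{g>1/8\}$. Then $B\supseteq A$, and $\nu(B\setminus U)\leq8\int_{\Omega\setminus U}\Phi\one_U\,d\nu\leq8\alpha$ by \eqref{eq:U}. Thus $\nu(B\triangle U)\lesssim\alpha$.

\smallskip\noindent\emph{Step 3: The set $B$ almost commutes with $P$.}
By \eqref{eq:facts}, $\kappa(g)\leq2\delta$. Duhamel's formula gives $\kappa(e^{itg})\leq2|t|\delta$ for $t\in\R$, after complexification if $\K=\R$. By Fourier inversion, $\kappa(\chi(g))\lesssim\delta$ for any fixed $\chi\in C_c^\infty(\R)$.

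Choose $\chi$ supported in $(0,1/4)$, with $0\leq\chi\leq1$ and $\chi=1$ on $[1/16,3/16]$. By \eqref{eq:core}, $\chi(g)\one_A=0$. Hence, by \eqref{eq:Phi},
\[
\chi(g)gP=\chi(g)P\one_AP+O(\delta)=P\chi(g)\one_AP+O(\delta)=O(\delta).
\]
In the same way $Pg\chi(g)=O(\delta)$. Next choose $\chi_1\in C_c^\infty(\R)$ with values in $[0,1]$, equal to $0$ on $[0,1/16]$ and to $1$ on $[3/16,1]$. Then $|\one_B-\chi_1(g)|\leq16g\chi(g)$, so
\[
\kappa(\one_B)\leq\kappa(\chi_1(g))+16\|g\chi(g)\|_P\lesssim\delta .
\]
The constant here does not depend on $f$ or $U$. The set $S$ from Lemma~\ref{l:stable} has the required properties, since $\nu(S\triangle B)\leq\|\one_S-\one_B\|_P^p$.
\end{proof}

Let $\cB$ be the $\sigma$-algebra generated by all stable sets $S$ with $\kappa(\one_S)\leq C_0\delta$.

\begin{proposition}\label{p:algebra}
If $u$ is $\cB$-measurable and takes the values $\pm1$, then $\kappa(u)\lesssim\delta$.
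\end{proposition}

\begin{proof}
Let $\cA$ be the algebra generated by finitely many of the generators of $\cB$. Let $\eta(\cA)$ be the maximum of $\kappa(u)$ over $\cA$-measurable $u$ with values $\pm1$. We claim that
\begin{equation}\label{eq:eta}
\eta(\cA)\leq C\eta(\cA)^2+C\delta .
\end{equation}

Let $B_i$ be the atoms of $\cA$ and $g_i=\Phi\one_{B_i}$, so that $g_i\geq0$ and $\sum g_i=1$. Two distinct atoms $B_i,B_j$ are separated by a stable set $S$. If $B_j\subseteq S$, then $g_i\leq1-\Phi\one_S\leq1/2$ on $B_j$. Otherwise $B_i\subseteq S$, and $g_i\leq\Phi\one_S\leq1/2$ on $B_j$. Thus, for every $u$ as above, we have on $B_j$
\[
|u-\Phi u|\leq2\sum_{i\ne j}g_i\leq4\sum_ig_i(1-g_i)=4\Av\big(1-(\Phi v)^2\big).
\]
Here $v$ takes independent random signs on the atoms. By \eqref{eq:Phi} and $v^2=1$,
\[
\big(1-(\Phi v)^2\big)P=P-PvPvP+O(\delta)=(PvQ)(QvP)+O(\delta).
\]
The same formula holds for $P(1-(\Phi v)^2)$. Therefore $\|u-\Phi u\|_P\lesssim\eta(\cA)^2+\delta$. Since $\kappa(\Phi u)\leq2\delta$, this proves \eqref{eq:eta}.

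We now show that $\eta(\cA)\leq2C\delta$, by induction on the number of generators. For the trivial algebra $\eta=0$. Let $\cA'$ be obtained from $\cA$ by adding one generator $S$. An $\cA'$-measurable sign function has the form $u_1\one_S+u_2\one_{\Omega\setminus S}$, with $\cA$-measurable sign functions $u_1,u_2$. By the Leibniz rule for commutators and the induction hypothesis,
\[
\eta(\cA')\leq2\eta(\cA)+2C_0\delta\leq(4C+2C_0)\delta\leq\frac1{2C}.
\]
Then \eqref{eq:eta} gives $\eta(\cA')\leq2C\delta$.

Finally, every $\cB$-measurable sign function is an almost everywhere limit of sign functions measurable with respect to such finite algebras. The proposition follows by lower semicontinuity.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:main}}
A change of density is an isometry that commutes with multiplication operators and preserves the class \eqref{eq:wce}. So we may assume that $\mu$ is a probability measure.

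\subsubsection{Step 1: Exact commutation}
The $\cB$-measurable sign functions $u$ form an abelian group, which therefore has an invariant mean. Averaging $uPu$ in the weak sense, we obtain an operator $T$ that commutes with all these $u$, and hence with $L^\infty(\cB)$. By Proposition~\ref{p:algebra}, $\|T-P\|\lesssim\delta$. The projection $P'=\Pi(T)$ from \eqref{eq:Riesz} also commutes with $L^\infty(\cB)$, and
\begin{equation}\label{eq:P'}
\|P'-P\|\lesssim\delta .
\end{equation}
Its range $X'$ is a closed subspace invariant under multiplication by $L^\infty(\cB)$.

Write $N(f)=\EE^\mu(|f|^p\,|\,\cB)^{1/p}$. Choose $h\in X'$ for which $\mu\{N(h)>0\}$ is maximal. To see that it exists, take a maximizing sequence $(h_n)$, put $B_n=\{N(h_n)>0\}$, and sum the functions $\one_{B_n\setminus\bigcup_{j<n}B_j}h_n$ with small positive coefficients. By maximality, every element of $X'$ vanishes on $\{N(h)=0\}$.

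Let $E$ be the weighted conditional expectation \eqref{eq:wce} given by $h$ and $\cB$. It commutes with $L^\infty(\cB)$. Its range is the closure of $L^\infty(\cB)h$, and so it is contained in $X'$.

\subsubsection{Step 2: The range of $E$ equals $X'$}
Suppose that this is false. Then there is a nonzero $y\in X'$ with $Ey=0$. After multiplying $y$ by a constant and by the indicator of a set in $\cB$, we may assume that $\|y\|=1/2$ and that $N(y)/N(h)$ is bounded. Put $z=hN(y)/N(h)$. Then
\[
z\in\Ran E,\qquad N(z)=N(y),\qquad\|z\|=1/2 .
\]
By \eqref{eq:P'}, $\|Qy\|+\|Qz\|\lesssim\delta$. Lemma~\ref{l:common} gives $y=af$ and $z=bf$, where $|f|\leq|y|+|z|$ and $a,b$ are $\omega(\e)$-multipliers for $f$. In particular $\|f\|\geq1/4$. So $a,b$ are also $\omega(\e)$-multipliers for $f_0=Pf/\|Pf\|\in X$.

Let $\nu=|f_0|^p\mu$, and let $m$ be the real or imaginary part of $a$ or $b$. We have $m=-2+\int_{-2}^2\one_{\{m>t\}}\,dt$. By Proposition~\ref{p:stable} and Lemma~\ref{l:mult}(i), (ii),
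\[
\big\|m-\EE^\nu(m\,|\,\cB)\big\|_{L^1(\nu)}\leq2\int_{-2}^2\inf_{S\in\cB}\nu\big(S\triangle\{m>t\}\big)\,dt\leq\omega(\e).
\]
Since $m$ is bounded, the same kind of estimate holds in $L^p(\nu)$. Hence the $\cB$-measurable functions $a'=\EE^\nu(a\,|\,\cB)$ and $b'=\EE^\nu(b\,|\,\cB)$, which we may take to be bounded by $2$, satisfy
\begin{equation}\label{eq:ab}
\|y-a'f\|+\|z-b'f\|\leq\omega(\e).
\end{equation}
It follows that $\|b'y-a'z\|\leq\omega(\e)$. Since $E(b'y-a'z)=-a'z$, we get $\|a'z\|\leq\omega(\e)$. Since $N(y)=N(z)$, we have $\|a'y\|=\|a'z\|$. Therefore $\|a'f\|\leq\omega(\e)$, and \eqref{eq:ab} gives $1/2=\|y\|\leq\omega(\e)$. For small $\e$ this is a contradiction.

\subsubsection{Step 3: The distance from $P$ to $E$}
The projections $E$ and $P'$ have the same range. By \eqref{eq:P'},
\[
\|(I-E)P\|+\|QE\|\lesssim\delta .
\]
Lemma~\ref{l:side} then gives $\|EQ\|\leq\omega(\e)$. Since $P-E=(I-E)P-EQ$, we conclude that $\|P-E\|\leq\omega(\e)$. \qed

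\end{document}
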